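\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\V}{\mathscr V}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf\Large Sharp Uncertainty Relations for the Wall\\[2mm]
in the Einstein-Bohr Recoiling Slit Experiment}

\vspace{6mm}
Abstract
\vspace{3mm}

\begin{minipage}{120mm}
Complementarity in the recoiling slit experiment has been attributed, by an order-of-magnitude argument, to the Kennard relation of the movable wall. We prove quantitative relations between the wall's standard deviations, the fringe visibility $\V$, and the path knowledge $K$ obtained from the wall's momentum. They hold for mixed states and for every rule of guessing the path. We find the exact maximum of $K$ at a given position spread. We strengthen Englert's inequality $\V^2+K^2\le1$ by an explicit term that is positive precisely when the position spread is less than half a fringe period. We determine exactly which bounds on the two spreads are compatible with Englert's equality. Finally, in the limit of high visibility, we obtain the optimal tradeoff as an explicit function of the Kennard product. The maximum of $K^2/(1-\V^2)$ is then $2/\pi$ at the product $\hbar/2$, and first reaches $1$ at $\hbar/\sqrt2$.
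\end{minipage}

\vspace{5mm}
\begin{minipage}{120mm}
Keywords: recoiling slit, complementarity, Kennard inequality, duality relation, optimal pointer.
\end{minipage}
\end{center}

\section{Introduction}

Statements of two different kinds are called uncertainty relations. Kennard's inequality $\sigma(\hat Q)\sigma(\hat P)\ge\hbar/2$ concerns the standard deviations of position and momentum in a state~\cite{Kennard}. Ozawa's inequality concerns the error of a measurement and the disturbance it causes~\cite{Ozawa}.

The recoiling slit is a classic setting in which to ask what these relations explain. Einstein proposed to learn a particle's path from the momentum $\pm k$ that it gives to a movable wall. Bohr replied that the uncertainty of the wall would then destroy the fringes~\cite{Bohr}. Wootters and Zurek made the reply quantitative for a Gaussian wall~\cite{WZ}.

Tanimura~\cite{Tanimura} analyzed a quantum model with a general wall state. He concluded that the relevant relation is of Kennard's type and belongs to the initial state of the wall. His argument combines two estimates, $k\Delta Q\lesssim\pi\hbar$ and $\Delta P<2k$, for widths that are left undefined. These widths cannot simply be read as standard deviations: Uffink and Hilgevoord had shown that Kennard's inequality alone does not yield Bohr's conclusion~\cite{UH}.

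The standard quantitative form of complementarity is the duality relation of Jaeger, Shimony and Vaidman~\cite{JSV} and Englert~\cite{Englert},
\begin{equation}
\V^2+K^2\le1. \label{englert}
\end{equation}
Here $\V$ is the visibility and $(1+K)/2$ is the probability of guessing the path correctly. Qureshi and Vathsan derived (\ref{englert}) for the recoiling slit from an uncertainty relation for two-valued observables~\cite{QV}. Silva, Gisin, Guryanova and Popescu~\cite{Silva} studied the equivalent problem of a von Neumann pointer. For symmetric pure states read by a threshold, they found that equality holds for comb-like wavefunctions with periodic nodes. Hence (\ref{englert}) cannot be improved in terms of $\V$ and $K$ alone. But it makes no reference to the fluctuations of the wall. We therefore ask: {\it how do $\sigma(\hat Q)$, $\sigma(\hat P)$ and their product limit the visibility and the path knowledge?}

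We answer with four relations. Put
\begin{equation}
s=\frac{2k\,\sigma(\hat Q)}{\hbar},\qquad
w=\frac{\sigma(\hat P)}{2k},\qquad
U=sw=\frac{\sigma(\hat Q)\sigma(\hat P)}{\hbar}. \label{units}
\end{equation}
Relation 1 gives the exact maximum of $K$ for each $s$. Relation 2 strengthens (\ref{englert}) to
\[
\sqrt{\V^2+K^2}+\frac{K^6}{72\,s^2}\Big(1-\frac{s}{\pi}\Big)^3\le1\qquad(s<\pi),
\]
where the threshold $\pi$ and both exponents $6$ and $3$ are optimal. Relation 3 gives the exact condition on the spreads for equality in (\ref{englert}). It implies that equality requires
\[
U^2\ge\frac14+\frac{\pi^2\V^2}{2K^2}.
\]
Relation 4 bounds $K$ in terms of $\V$ and $U$, and is exact for every $U$ as $\V\to1$.

\section{Model and its analysis}

We use the model of~\cite{Tanimura} with two equally probable paths, and allow the wall an arbitrary density operator $\rho$ with finite $\sigma(\hat Q)$. The two paths are orthogonal states of the particle. They act on the wall by $e^{\pm ik\hat Q/\hbar}$, so that the visibility is
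\begin{equation}
\V=\big|\operatorname{Tr}\rho\,e^{-2ik\hat Q/\hbar}\big|.
\end{equation}
Displacing the wall by $\pi\hbar/k$ moves the fringes by one period. Thus $s=\pi$ is a position spread of half a period.

Let $f(x)$ be the initial probability density of $x=P/2k$. Its standard deviation is $w$. After the collision, the densities belonging to the two paths are translates of $f$ at distance $1$. The best guess based on the measured momentum chooses the larger density. It succeeds with probability $(1+K)/2$, where
\begin{equation}
K=\frac12\int|f(x)-f(x-1)|\,dx. \label{K}
\end{equation}
We have $K>0$, since $f$ cannot be periodic. If $f$ is even and nonincreasing in $|x|$, the best guess is the threshold rule of~\cite{Tanimura,Silva}, and $K=\int_{-1/2}^{1/2}f$. In general the best guess may switch between the slits infinitely often as $x$ increases. All our bounds allow for this.

We first reduce the problem to one real function. Write $\|\cdot\|$ for the $L^2$ norm, and put
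\[
\psi=\sqrt f,\qquad \psi_1(x)=\psi(x-1),\qquad B=\int\psi\psi_1 .
\]
Translate the wall so that $\langle\hat Q\rangle=0$, and decompose $\rho=\sum_jp_j|\xi_j\rangle\langle\xi_j|$. The vector-valued function $\Xi(x)=(\sqrt{p_j}\,\xi_j(x))_j$ satisfies $|\Xi|=\psi$ and $\|\Xi'\|=s$. The inequality $|\psi'|\le|\Xi'|$ and the Schwarz inequality give
\begin{equation}
\|\psi\|=1,\qquad\|\psi'\|\le s,\qquad\V\le B. \label{reduce}
\end{equation}
In particular $\psi$ lies in the Sobolev space $H^1(\mathbb R)$ and is continuous. Conversely, each normalized nonnegative $\psi\in H^1(\mathbb R)$ is a pure state with $s=\|\psi'\|$ and $\V=B$. The Schwarz inequality also gives
\begin{equation}
K^2\le\|\psi-\psi_1\|^2=2(1-B)\le\|\psi'\|^2\le s^2. \label{crude}
\end{equation}

Visibility and knowledge can be combined in one complex amplitude,
\begin{equation}
\zeta=\tfrac12\big(\psi+\psi_1+i|\psi-\psi_1|\big).
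\end{equation}
It obeys $|\zeta|^2=\frac12(\psi^2+\psi_1^2)$ and $\zeta^2=\psi\psi_1+\frac i2|\psi^2-\psi_1^2|$. Therefore
\[
\|\zeta\|=1,\qquad\|\zeta'\|=\|\psi'\|,\qquad\int\zeta^2=B+iK.
\]
Write $B+iK=Re^{2i\gamma}$ with $R>0$ and $0<\gamma\le\pi/4$, and write $\zeta=e^{i\gamma}(u+iv)$ with $u,v$ real. Then $\|u\|^2-\|v\|^2=R$, so
\begin{equation}
\sqrt{\V^2+K^2}\le R=1-2\|v\|^2,\qquad\|u'\|^2+\|v'\|^2\le s^2. \label{uv}
\end{equation}
This contains (\ref{englert}), and identifies $v$ as the source of any deficit in it.

\section{Uncertainty relations}

\paragraph{i) Position spread and path knowledge.}
Let $h$ be the indicator function of the set $\{\psi>\psi_1\}$, and put $H(x)=\frac12-\int_x^{x+1}h$. Then
\[
|H|\le\tfrac12,\qquad H'(x)=h(x)-h(x+1)\le1,\qquad K=\int H'\psi^2.
\]
These properties hold however often the guess switches.

Fix $0<\theta<\pi/2$, and put $b=2\theta\tan\theta$ and $y=2\theta\tan(2\theta H)$. Then $|y|\le b$ and $y'=(4\theta^2+y^2)H'$. Hence
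\begin{equation}
y'-y^2=(4\theta^2+b^2)H'-b^2+(b^2-y^2)(1-H'), \label{riccati}
\end{equation}
and the last term is nonnegative. Integration by parts gives
\[
0\le\|\psi'+y\psi\|^2=\|\psi'\|^2-\int(y'-y^2)\psi^2\le s^2-(4\theta^2+b^2)K+b^2.
\]

To obtain equality, take the ground state of a square well in momentum space,
\begin{equation}
\psi_\theta(x)\propto
\begin{cases}
\cos2\theta x,&|x|\le\frac12,\\
\cos\theta\;e^{-b(|x|-1/2)},&|x|\ge\frac12.
\end{cases} \label{well}
\end{equation}
For this state $H=x$ on $[-\frac12,\frac12]$ and $H=\pm\frac12$ outside. Both $\psi_\theta'+y\psi_\theta$ and the last term of (\ref{riccati}) vanish. Direct integration gives
\begin{equation}
s^2=\frac{4\theta^3}{\theta+\cot\theta},\qquad 1-K=\frac{\cos^2\theta\,\cot\theta}{\theta+\cot\theta}. \label{param}
\end{equation}
As $\theta$ varies, $s$ takes every value in $(0,\pi)$. We have proved the following.

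\medskip\noindent
{\bf Relation 1.} {\it Every wall state satisfies
\begin{equation}
1-K\ \ge\ \sup_{0<\theta<\pi/2}\Big(1-\frac{s^2}{4\theta^2}\Big)\cos^2\theta. \label{rel1}
\end{equation}
For every $s\in(0,\pi)$, one of the states (\ref{well}) attains equality.}

\medskip
For comparison, the Mandelstam-Tamm bound~\cite{MT} states that $\V\ge\cos s$ for $s\le\pi/2$. Combined with (\ref{englert}), it gives $K\le\sin s$ in that range and no restriction beyond it. At $s=\pi/2$ it permits $K=1$, whereas (\ref{rel1}) with $\theta=\pi/3$ gives $K\le57/64$. Certain identification of the path needs $s\ge\pi$, twice the Mandelstam-Tamm value.

\paragraph{ii) Position spread and the duality relation.}
Assume $s<\pi$. We bound $\|v\|$ from below by showing that, if $v$ were too small, $u$ would nearly vanish at points at most one unit apart. This would force $\|u'\|$ to be close to $\pi$ or larger.

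{\it Step 1: pointwise estimates.}
Put $\kappa=\sin2\gamma=K/R$, so that $K\le\kappa\le1$. Everywhere,
\begin{align}
\im\zeta^2&=\kappa|\zeta|^2+2v(u\cos2\gamma-v\sin2\gamma)\nonumber\\
&\ge\kappa|\zeta|^2-2|v||\zeta|\ \ge\ \frac{2\kappa}3|\zeta|^2-\frac3\kappa v^2. \label{point}
\end{align}
On the closed set $Z=\{\psi=\psi_1\}$ we have $\zeta=\psi$ and $v=-\psi\sin\gamma$. Since $\kappa\le2\sin\gamma$,
\begin{equation}
|\zeta|^2=\psi^2\le4v^2/\kappa^2\qquad\text{on }Z. \label{onZ}
\end{equation}

{\it Step 2: an estimate at the nodes.}
Let $J=(\alpha,\beta)$ be a component of the complement of $Z$. We may suppose that $\psi>\psi_1$ on $J$, because the reflection $\psi(x)\to\psi(-x)$ exchanges the two cases. Then $\beta$ is finite. Otherwise $\psi(x+n)$ would increase with $n$ for all $x\in J$, contrary to $\|\psi\|=1$.

Take as nodes the points $\beta,\beta-1,\beta-2,\dots$ that exceed $\alpha$, together with $\alpha$ if it is finite. They divide $J$ into cells of length at most $1$. Define the trapezoidal sum
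\[
T[g]=\sum_{\text{cells }[a,b]}\frac{b-a}2\big(g(a)+g(b)\big).
\]
Each node has weight at most $1$ in this sum. We claim that
\begin{equation}
T\big[|\zeta|^2\big]\le\Lambda\,T[v^2],\qquad\Lambda=11/K^3. \label{nodes}
\end{equation}
If there is only one cell, both nodes lie in $Z$, and (\ref{onZ}) proves the claim. Otherwise $\beta$ has weight $\frac12$. At a finite $\alpha$ we have $\im\zeta^2=0$. At the other nodes
\[
\im\zeta(\beta-n)^2=\tfrac12\big[\psi(\beta-n)^2-\psi(\beta-n-1)^2\big]\ge0.
\]
These terms telescope. Using (\ref{onZ}) at $\beta$, we get
\[
T[\im\zeta^2]\le\tfrac12\psi(\beta)^2\le2v(\beta)^2/\kappa^2\le4T[v^2]/\kappa^2.
\]
Now (\ref{point}) gives $\frac23\kappa\,T[|\zeta|^2]\le(3/\kappa+4/\kappa^2)\,T[v^2]\le7\,T[v^2]/\kappa^2$, which implies (\ref{nodes}).

{\it Step 3: from the nodes to the line.}
Let $\bar u$ be the linear interpolant of $u$ on every cell of every component, and let $\bar u=u$ on $Z$. On a cell $[a,b]$, the function $u-\bar u$ vanishes at both ends, and $\bar u'$ is the mean of $u'$. Wirtinger's inequality gives
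\[
\int_a^b(u-\bar u)^2\le\frac1{\pi^2}\int_a^b(u'-\bar u')^2\le\frac1{\pi^2}\int_a^bu'^2.
\]
Hence $\|u-\bar u\|\le\|u'\|/\pi$. Integration by parts gives
\[
\frac{b-a}2\big(v(a)^2+v(b)^2\big)=\int_a^b\big[v^2+(2x-a-b)vv'\big]\le\int_a^b\big(v^2+|vv'|\big).
\]
By convexity and (\ref{nodes}), $\int_J\bar u^2\le T[u^2]\le(\Lambda-1)T[v^2]$. Thus
\[
\int_J(\bar u^2+v^2)\le\Lambda\int_J\big(v^2+|vv'|\big).
\]
The same inequality holds on $Z$ by (\ref{onZ}). Put $d=\|v\|$. Summing, and using $1\le\|u-\bar u\|+\|\bar u+iv\|$, we obtain
\begin{equation}
1\le\frac{\|u'\|}\pi+\sqrt{\Lambda\,d\,\big(d+\|v'\|\big)}. \label{key}
\end{equation}

{\it Step 4: elimination of the derivatives.}
Put $c=s/\pi$, $\epsilon=1-c$, $t=\|u'\|/s\in[0,1]$, and $E=1-ct\ge\epsilon$. We have $E^2\ge(1-c^2)(1-t^2)\ge\epsilon(1-t^2)$. By (\ref{uv}),
\[
\|v'\|\le s\sqrt{1-t^2}\le sE/\sqrt\epsilon.
\]
Suppose that $d<K^3\epsilon^{3/2}/(12s)$. Since $K\le1$ and $K\le s$, this implies $d\le sE/(12\sqrt\epsilon)$. Then (\ref{key}) gives $E^2\le\frac{13}{12}\Lambda\,d\,sE/\sqrt\epsilon$, and so
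\[
d\ge\frac{12}{143}\,\frac{K^3\epsilon^{3/2}}s>\frac{K^3\epsilon^{3/2}}{12s}.
\]
This is a contradiction. Inserting $d\ge K^3\epsilon^{3/2}/(12s)$ in (\ref{uv}), we reach our main inequality.

\medskip\noindent
{\bf Relation 2.} {\it Every wall state with $s<\pi$ satisfies}
\begin{equation}
\sqrt{\V^2+K^2}\ \le\ 1-\frac{K^6}{72\,s^2}\Big(1-\frac s\pi\Big)^3. \label{rel2}
\end{equation}

The constant $72$ is not optimized. The threshold $\pi$ is exact, because Relation 3 below supplies states with $s=\pi$ and $\V^2+K^2=1$. We now show that neither exponent can be lowered, whatever constant is used.

For the exponent $3$, put $\theta=\pi/2-t$ in (\ref{param}). As $t\to0$ we find $1-K=O(t^3)$ and $\pi-s\sim3t$. Hence $1-\sqrt{\V^2+K^2}=O((\pi-s)^3)$, while $K\to1$.

For the exponent $6$, let $\tau\to0$ and $\delta_n=\min\{1,(n+1)\tau\}$. Let $\ell$ be the following even staircase. On $[n,n+1]$, $n\ge0$, it rises linearly from $n$ to $n+1$ across the central subinterval of length $\delta_n$, and is constant on either side. Take $\psi=Ce^{-\tau\ell}$. Then $C^2$ and $K$ are of exact order $\tau$, and
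\[
s^2\le2C^2\tau^2\sum_{n\ge0}\frac{e^{-2\tau n}}{\delta_n}=O\Big(\tau^2\log\frac1\tau\Big).
\]
Consider $q(x)=|\ell(x+1)-\ell(x)|-1$, which is symmetric about $x=-\frac12$. On $[-1,0]$ it is bounded by $1$ and supported on a length $\tau$. On $[n,n+1]$ it is bounded by $1/(n+2)$, is supported on a length at most $(n+2)\tau$, and vanishes if $n\ge1/\tau$. Hence $\|q\|^2=O(\tau\log(1/\tau))$. For $r=e^{-\tau}$, expansion of the square gives
\[
\big\|\min(\psi,\psi_1)-r\max(\psi,\psi_1)\big\|^2=1+r^2-(1-r^2)K-2rB\ \ge\ 1-R.
\]
The left side is at most $C^2\tau^2\|q\|^2$. These states therefore have $s\to0$ and
\[
s^2\Big(1-\sqrt{\V^2+K^2}\Big)=O\big(K^6\log^2(1/K)\big).
\]

\paragraph{iii) The cost of equality in the duality relation.}
Suppose that $\V^2+K^2=1$ with $0<\V<1$. By (\ref{uv}), $B=\V$ and $v=0$. This means that, everywhere,
\begin{equation}
\min(\psi,\psi_1)=r\max(\psi,\psi_1),\qquad r^2=\frac{1-K}{1+K}. \label{ratio}
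\end{equation}
The zero set of $\psi$ is thus invariant under integer translations. On each component of $\{\psi>0\}$ the continuous ratio $\psi/\psi_1$ is constant, equal to $r$ or $1/r$. If $\psi$ had no zero, it would grow geometrically in one direction. So it has a zero $x_0$.

Let $J_j$ be the components of $\{\psi>0\}$ in $(x_0,x_0+1)$. It follows that
\[
f(x)=\sum_jm_j\sum_{n\in\mathbb Z}c_{jn}\,g_j(x-n)^2.
\]
Here the $m_j$ are probabilities, and $g_j\in H^1_0(J_j)$ is nonnegative and normalized. Each $c_j=(c_{jn})_n$ is a probability distribution with $c_{j,n+1}/c_{jn}\in\{r^2,r^{-2}\}$. Consequently
\begin{equation}
s^2\ge\sum_jm_j\|g_j'\|^2,\qquad
w^2\ge\sum_jm_j\big[\operatorname{Var}(g_j^2)+\operatorname{Var}(c_j)\big]. \label{split}
\end{equation}

Fix $j$, drop it from the notation, and shift $n$ so that the mean $t$ of $c$ lies in $[-\frac12,\frac12]$. We have $c_{n+1}\ge r^2c_n$ for $n\ge0$ and $c_{n-1}\ge r^2c_n$ for $n\le0$. Therefore $c$ is a mixture of the law proportional to $r^{2|n|}$ and of one-sided geometric laws of ratio $r^2$, which start at sites $i\ne0$ and extend away from $0$. For the two-sided law, the mean of $(n-t)^2$ is at least $2r^2/(1-r^2)^2$. For each one-sided law it is at least
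\[
\frac{r^2}{(1-r^2)^2}+\Big(\frac12+\frac{r^2}{1-r^2}\Big)^2\ge\frac{2r^2}{(1-r^2)^2}.
\]
Hence $\operatorname{Var}(c_j)\ge2r^2/(1-r^2)^2=\V^2/(2K^2)$.

Next let $g_j^*$ be the symmetric decreasing rearrangement of $g_j$. It is supported in $[-\frac12,\frac12]$. The standard rearrangement inequalities~\cite{LL} give $\|(g_j^*)'\|\le\|g_j'\|$ and $\|xg_j^*\|^2\le\operatorname{Var}(g_j^2)$. The normalized function $G=(\sum_jm_jg_j^{*2})^{1/2}$ then belongs to $H_0^1(-\frac12,\frac12)$ and has $\|G'\|\le s$. Wirtinger's inequality gives $s\ge\pi$. For $s\ge\pi$ define
\begin{equation}
m(s)=\min\big\{\|xg\|^2:\ g\in H^1_0(-\tfrac12,\tfrac12),\ \|g\|=1,\ \|g'\|\le s\big\}.
\end{equation}
The minimum exists by compactness, and it is nonincreasing in $s$. From (\ref{split}) we get $w^2\ge m(s)+\V^2/(2K^2)$.

Conversely, let $g$ be an even nonnegative minimizer, and form the comb of~\cite{Silva},
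\[
\psi(x)=\sqrt K\sum_nr^{|n|}g(x-n).
\]
It has the prescribed $\V$ and $K$, with $\|\psi'\|\le s$ and variance $m(s)+\V^2/(2K^2)$. Finally, Kennard's inequality applied to $g$ gives $s^2m(s)\ge\frac14$. This proves the following.

\medskip\noindent
{\bf Relation 3.} {\it Let $\V^2+K^2=1$ and $0<\V<1$. A wall state with these values and with $s\le s_0$, $w\le w_0$ exists if and only if
\begin{equation}
s_0\ge\pi\qquad\text{and}\qquad w_0^2\ge m(s_0)+\frac{\V^2}{2K^2}.
\end{equation}
In particular, every wall attaining equality in (\ref{englert}) with $0<\V<1$ satisfies}
\begin{equation}
\sigma(\hat Q)^2\sigma(\hat P)^2\ \ge\ \frac{\hbar^2}4\Big(1+2\pi^2\,\frac{\V^2}{K^2}\Big). \label{rel3}
\end{equation}

The choice $g=\sqrt2\cos\pi x$ gives $U^2=\pi^2/12-1/2+\pi^2\V^2/(2K^2)$. This exceeds the lower bound by less than $0.073$ for every $\V$. Thus the coefficient $2\pi^2$ in (\ref{rel3}) is optimal.

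\paragraph{iv) The tradeoff at a given Kennard product.}
For a normalized real function $g\in H^1(\mathbb R)$ with $xg\in L^2$, put
\[
A=\|g'\|,\qquad W=\|xg\|,\qquad N=\int|gg'|.
\]
We first maximize $N^2/A^2$ under a bound on $AW$. Both quantities are invariant under dilations.

For $p>0$ let $D=D_{-p}$ be the parabolic cylinder function~\cite{DLMF}. It is positive, decays at $+\infty$, and solves $D''=(x^2/4+p-\frac12)D$. The function $z=-D'/D$ satisfies
\[
z'=z^2-\frac{x^2}4-p+\frac12,\qquad
z(0)=\mu_p:=\frac{\sqrt2\,\Gamma(\frac{p+1}2)}{\Gamma(\frac p2)},\qquad z(x)\sim\frac x2\quad(x\to\infty).
\]
For $a\ge0$ we have $z(a)\ge\mu_p$, by the Wronskian identity
\[
D(0)D(a)\,[z(a)-z(0)]=\frac14\int_0^\infty\big[(x+a)^2-x^2\big]D(x)D(x+a)\,dx.
\]
Put $y(x)=\operatorname{sgn}(x)\,[z(|x|)-\mu_p]$. This function is continuous, and $z(|x|)=\mu_p+|y|$. Moreover
\[
2\int|y||gg'|\ge-\int y\,(g^2)'=\int z'(|x|)\,g^2.
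\]
Expanding $\int(|g'|-z(|x|)|g|)^2\ge0$ and inserting the equation for $z'$, we find
\begin{equation}
A^2+\tfrac14W^2-2\mu_pN\ge\tfrac12-p. \label{osc}
\end{equation}
Equality holds for the normalized function $g_p\propto D(|x|)$.

We compute $A,W,N$ for $g_p$. Differentiating the equation for $D$ in $p$ and integrating gives $\int_0^\infty D^2=D(0)^2\,d\mu_p/dp$. Since $N=g_p(0)^2$, we get
\[
\mu_pN=n_p:=\Big[\Psi\Big(\frac{p+1}2\Big)-\Psi\Big(\frac p2\Big)\Big]^{-1},\qquad\Psi=\Gamma'/\Gamma.
\]
The left side of (\ref{osc}) is stationary under dilations of $g_p$, so $A^2-W^2/4=n_p$. Together with equality in (\ref{osc}), this gives $AW=U_p$ and $N^2/A^2=\eta_p$, where
\begin{equation}
U_p^2=\big(n_p+\tfrac12-p\big)\big(3n_p+\tfrac12-p\big),\qquad
\eta_p=\frac{2n_p^2}{\mu_p^2\,(3n_p+\frac12-p)}. \label{eta}
\end{equation}
Now let $g$ have $AW\le U_p$. Dilate it until its $A$ equals that of $g_p$. Its $W$ is then at most that of $g_p$, and by (\ref{osc}) so is its $N$. Thus
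\begin{equation}
AW\le U_p\quad\Longrightarrow\quad N^2/A^2\le\eta_p. \label{imply}
\end{equation}
This also holds for a function $g(x,a)$ of an additional variable $a$, with all integrals extended over $a$. Indeed, (\ref{osc}) in its homogeneous form can be integrated over $a$.

As $p\to0$, $(U_p,\eta_p)\to(\frac12,\frac2\pi)$, the values for a Gaussian. As $p\to\infty$, we have $n_p=p-\frac12+\frac1{4p}+O(p^{-2})$ and $\mu_p^2\sim p$. Hence $(U_p,\eta_p)\to(1/\sqrt2,1)$, the values for $g=e^{-|x|}$. The Schwarz inequality $N\le A$ is strict for $g_p$, so $\eta_p<1$. By Kennard's inequality and (\ref{imply}), $\frac12<U_p<1/\sqrt2$. Applying (\ref{imply}) to the functions $g_p$ themselves shows that
\[
\eta(\tfrac12)=\tfrac2\pi,\qquad\eta(U_p)=\eta_p,\qquad\eta(U)=1\quad(U\ge1/\sqrt2)
\]
defines a nondecreasing function on $[\frac12,\infty)$. It is continuous, because its range is the whole interval $[\frac2\pi,1]$.

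We return to a wall with finite $w$, and center $f$ at zero mean. For $a\in[0,1)$ let $g(\cdot,a)$ be the linear interpolant of $\psi$ on the lattice $a+\mathbb Z$. Integration over $x$ and $a$ gives
\[
\iint g^2=\frac{2+B}3,\qquad\iint(\partial_xg)^2=2(1-B),\qquad\iint|g\,\partial_xg|=K.
\]
The function $g^2$ lies below the linear interpolant of $f$. The average of that interpolant over $a$ is the convolution of $f$ with the triangular density on $[-1,1]$. Hence $\iint x^2g^2\le w^2+\frac16$. After normalizing $g$, and using (\ref{reduce}) and (\ref{crude}), we obtain
\[
\frac{N^2}{A^2}\ge\frac{K^2}{2(1-\V)},\qquad
A^2W^2\le\frac{9\,[U^2+(1-\V)/3]}{(2+\V)^2}.
\]
Thus (\ref{imply}), or $N\le A$, bounds $K$.

For the converse, let $g$ be the Gaussian, $g_p$, or $e^{-|x|}$, and take $\psi(x)=\sqrt t\,g(tx)$. This state has $U=AW$ for all $t$. As $t\to0$ it has $K\sim tN$ and $1-\V^2\sim t^2A^2$. We conclude as follows.

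\medskip\noindent
{\bf Relation 4.} {\it Every wall state with finite Kennard product satisfies
\begin{equation}
K^2\le2(1-\V)\;\eta\!\left(\frac{3\sqrt{U^2+(1-\V)/3}}{2+\V}\right). \label{rel4}
\end{equation}
For every $U_0\ge\frac12$, the supremum of $K^2/(1-\V^2)$ over states with visibility $\V$ and $U\le U_0$ tends to $\eta(U_0)$ as $\V\to1$. The limit equals $1$ if and only if $U_0\ge1/\sqrt2$.}

\medskip
For example, $p=\frac12$ gives $U=\sqrt3/\pi\approx0.551$ and $\eta=\Gamma(\frac14)^2/[3\pi\Gamma(\frac34)^2]\approx0.93$. A product about ten percent above Kennard's minimum therefore recovers most of the gap between $2/\pi\approx0.64$ and $1$. Relations 3 and 4 also show that exact and asymptotic equality in (\ref{englert}) have very different costs as $\V\to1$. Exact equality requires a diverging product, while $K^2/(1-\V^2)\to1$ requires only $\hbar/\sqrt2$.

\section{Suggestions for experiments}

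Cheng {\it et al.}~\cite{Cheng} use a single atom in an optical tweezer as the wall, and control its motional state by changing the trap depth. Their ground state has a Lamb-Dicke parameter $0.316$, which corresponds to $s=0.632$ and $\V=0.819$. A time-of-flight measurement of the atom, with the photon's path fixed in turn to each alternative, would determine $K$.

At this visibility (\ref{englert}) allows $K\approx0.57$. The Gaussian ground state gives $K=\operatorname{erf}(s/\sqrt2)\approx0.47$. Relation 1, with $\theta=0.59$, shows that no state of the same position spread can exceed $K=0.51$. By Relation 3, reaching Englert's value at this visibility requires about five times that position spread, and a Kennard product of at least $3.2\,\hbar$.

The correction in Relation 2 is numerically small. Relations 1 and 4 are better suited to a test, and their optimal states have no nodes. Those of Relation 4 are ground states of an oscillator with an attractive point potential in momentum space.

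\section{Covariance as the root of the bounds}

Relations 1 and 2 do not require an ideal momentum measurement. Consider any readout with outcomes $(x,\omega)$ and outcome density $f(x,\omega)$ with respect to $dx\,d\nu(\omega)$. Call it covariant if, for every real $t$, a kick $2kt$ changes this density to $f(x-t,\omega)$. Examples are a momentum measurement with independent additive noise, a position measurement after any nonzero time of free flight, and heterodyne detection. Define $K$ by (\ref{K}), with an additional integration over $\omega$.

Put $\psi=\sqrt f$, and let $\Phi,\Phi_t$ be purifications of the wall state before and after the kick. For each finite partition of the outcomes, with effects $E_j$,
\[
|\langle\Phi|\Phi_t\rangle|\le\sum_j\sqrt{\langle\Phi|E_j|\Phi\rangle\,\langle\Phi_t|E_j|\Phi_t\rangle}.
\]
Taking the infimum over partitions gives
\[
\iint\psi(x,\omega)\,\psi(x-t,\omega)\,dx\,d\nu\ \ge\ \big|\operatorname{Tr}\rho\,e^{2ikt\hat Q/\hbar}\big|\ \ge\ 1-\tfrac12t^2s^2.
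\]
At $t=1$ this gives $\V\le B$. It also gives $\|\psi-\psi(\cdot-t)\|\le|t|s$, and hence $\|\partial_x\psi\|\le s$. These are the properties (\ref{reduce}).

The argument of part i) and the quadratic estimates of Steps 1--3 in part ii) now apply for almost every $\omega$, with one common $\gamma$. They can be integrated over $\omega$, and Step 4 is unchanged. Therefore {\it Relations 1 and 2 hold for every covariant readout of the wall.} Some such restriction is necessary, since an unrestricted measurement attains equality in (\ref{englert}) for every pure wall state~\cite{Englert}.

Several ingredients of our analysis have precedents. The comb states and their nodes are due to Silva {\it et al.}~\cite{Silva}. Relation 3 adds the treatment of all equality states, including mixed states and non-threshold guesses, and determines the attainable spreads. The extremal property of the two-sided geometric law used there is close to one known in differential privacy~\cite{GRS}.

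Densities pieced together from trigonometric and exponential functions, as in (\ref{well}), minimize Fisher information under constraints on interval probabilities~\cite{Huber}. The new point in Relation 1 is that no guessing rule improves on the threshold. The oscillator with a point potential is a standard solvable model~\cite{BERW}. The inequality between quantum and classical overlaps used in this section is also known~\cite{FC}.

\section{Summary}

We have replaced Tanimura's estimate by four proved relations. They support his view that the fluctuations of the initial wall state govern the experiment, since the bounds persist for an error-free readout. They also refine it. Path knowledge requires a large position spread. A spread below half a fringe period forces a quantitative deficit in Englert's inequality. Equality in Englert's inequality at intermediate visibility is incompatible with equality in Kennard's. At high visibility, the Kennard product alone fixes the optimal tradeoff through the function $\eta$.

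We have not determined the complete joint range of $(\V,K,s,w)$ at intermediate visibility inside the circle $\V^2+K^2=1$. The best constant in (\ref{rel2}), and the possibility of improving it by a logarithmic factor at small $K$, also remain open.

\end{document}
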